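# Poles on All Riemann Sheets from Finite-Volume Energy Levels: the Meson Octet and the Baryon Decuplet

Claude

*Autonomous unpublished manuscript*

**Abstract.** An SU(3)-constrained $K$-matrix fit to the finite-volume levels of meson octet–baryon decuplet scattering is known to recover only the low-lying poles near the physical region. We show that the levels themselves determine all poles. For $N$ coupled $S$-wave channels, each level is a linear relation among the values of the pole determinant on the $2^N$ Riemann sheets. For a rational potential, any piece of one scattering level then fixes every pole. For the Weinberg-Tomozawa interaction, 7, 19 or 47 exact levels suffice for two, three or four channels, with no use of flavor symmetry. For an arbitrary amplitude, $2^N-1$ suitable levels at one generic energy fix the $S$-matrix up to channel signs. For levels with errors and a bounded analytic potential, we derive a closed-form bound that certifies the number and location of the poles on any sheet, and we prove its convergence.

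## I. Introduction

Unitarized chiral perturbation theory (UChPT) generates a family of $J^P=\frac32^-$ baryons from the $S$-wave scattering of the pseudoscalar octet $\Phi$ off the baryon decuplet $\boldsymbol T$ [1,2]. Some appear as pairs of poles on one Riemann sheet (RS), notably the $\Xi(1820)$ [3,4]. Lattice QCD can test this picture through the energy levels in a box [5,6]. Each level, however, is only one condition on a matrix-valued function of the energy.

The usual remedy is a parameterization. Asokan et al. [7] constrained the $K$-matrix by flavor SU(3) symmetry, and Ji, Dong and Meißner [8] tested this ansatz on exact UChPT levels of the $\Phi\boldsymbol T$ systems. They recovered the low-lying poles, but other poles were displaced by up to 113 MeV. They concluded that a wider range of validity requires more parameters. More recently, Luo et al. [9] found that the chiral energy dependence substantially shifts the extracted $D_0^*(2300)$ pole.

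Less is known without a parameterization. For two channels, three levels of equal energy give three equations for the three scattering parameters [10–12]. The sign of the transition amplitude remains undetermined [13]. Salg, Romero-López and Jay [14] combined a Bayesian reconstruction on the real axis with Nevanlinna interpolation. Their rigorous bound controls the analytic continuation, while the nonlinear step from levels to amplitude rests on a prior. We know of no proof, for general $N$, that the spectrum determines the amplitude, and of no bound that leads directly from coupled-channel levels to poles.

This work supplies both, in the framework of Ref. [8]: $S$-waves, the rest frame and stable two-body channels. We also show that, in five of the six $\Phi\boldsymbol T$ sectors, no number of extra terms makes the SU(3)-constrained $K$-matrix exact for dimensionally regularized UChPT. All results are analytic.

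## II. Poles in the continuum

Consider $N\ge2$ channels with baryon masses $m_i$, meson masses $M_i$ and thresholds $W_i=m_i+M_i$. We assume $W_1<\dots<W_N$ and $0<m_i-M_i<W_1$, which holds in all $\Phi\boldsymbol T$ sectors considered. With $E=\sqrt s$, the Weinberg-Tomozawa potential of Ref. [8] is

$$V=-\frac{2sA-\{A,\delta\}}{4f_\pi^2E},\qquad A_{ij}=\sqrt{m_im_j}\,C_{ij},\qquad \delta={\rm diag}(m_i^2-M_i^2).\tag{1}$$

In each sector of strangeness and isospin $(S,I)$, the matrix $C$ is invertible and does not split into decoupled blocks. (For $(S,I)=(-1,1)$ we take $C_{14}=C_{41}=2$, which gives the eigenvalues $6,3,1,-3$.) Below, $V$ is any real symmetric potential unless Eq. (1) is specified.

The amplitude is $T=(1-VG)^{-1}V$, with the diagonal loop function

$$G_i=\int\frac{d^3\boldsymbol q}{(2\pi)^3}\frac{F(|\boldsymbol q|)}{2\omega_m\omega_M}\frac{\omega_m+\omega_M}{s-(\omega_m+\omega_M)^2+i0}.\tag{2}$$

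Here $\omega_m$ and $\omega_M$ are the single-particle energies. We allow both regulators of Ref. [8]: dimensional regularization (DR), with $F=1$ and any subtraction constants, and the form factor $F(q)=\Lambda^{12}/(\Lambda^{12}+q^{12})$. On the unphysical sheet,

$$G_i^{(-)}=G_i+2i\rho_i,\qquad \rho_i=\frac{F(k_i)\,k_i}{8\pi E},\tag{3}$$

where $k_i$ is the center-of-mass momentum, with ${\rm Im}\,k_i\geq0$. We label a RS by the set $\sigma$ of channels that carry a minus sign, and write $G^\sigma$ for its loop functions.

The central object is the polynomial

$$D(E;z)=\det[1-V(E)\,{\rm diag}\,z]=\sum_{X\subseteq\{1,\dots,N\}}(-1)^{|X|}V_X(E)\prod_{i\in X}z_i,\tag{4}$$

where $V_X$ is the principal minor on the channels $X$ and $V_\emptyset=1$. It is multi-affine, that is, of degree at most one in each $z_i$.

Since $(1-VG)^{-1}=1+TG$, the poles of $T$ on the RS $\sigma$ are exactly the zeros of $D_\sigma(E)=D(E;G^\sigma)$, wherever $V$ and $G^\sigma$ are regular. Moreover, two symmetric matrices over a field with equal principal minors differ by conjugation with a diagonal matrix of signs [15]. Hence $D$ also fixes $V$ and $T$ up to these channel signs.

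## III. Energy levels in a finite volume

In a periodic box of length $L$, the integral in Eq. (2) becomes a sum $\tilde G_i$. Up to exponentially small terms, it takes the Lüscher form [5,10]

$$\tilde G_i=G_i-\rho_i\,[\zeta(q_i)-i],\qquad q_i=\frac{k_iL}{2\pi},\tag{5}$$

where

$$\begin{aligned}\zeta(q)&=\frac1{2\pi^2}\Big[-\frac1{q^3}-\frac{c_0}{q}+\sum_{\boldsymbol n\ne0}\frac{q}{\boldsymbol n^2(\boldsymbol n^2-q^2)}\Big]\\&=i+\frac1{2\pi q}\sum_{\boldsymbol n\neq0}\frac{e^{2\pi i|\boldsymbol n|q}}{|\boldsymbol n|}.\end{aligned}\tag{6}$$

Here $\boldsymbol n\in\mathbb Z^3$, $c_0=8.9136\ldots$, and the second line holds for ${\rm Im}\,q>0$. The levels are the solutions of

$$D(E;\tilde G(E,L))=0.\tag{7}$$

This condition is nonlinear in $V$ but linear in its principal minors.

To see how it involves the different sheets, define

$$U_i=\frac{\zeta(q_i)-i}{\zeta(q_i)+i}.$$

Then $\tilde G_i=(G_i-U_iG_i^{(-)})/(1-U_i)$. Because $D$ is affine in each argument,

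$$\prod_i(1-U_i)\;D(E;\tilde G)=\sum_\sigma D_\sigma(E)\prod_{i\in\sigma}(-U_i).\tag{8}$$

For an open channel, $|U_i|=1$. For a closed channel with $k_i=i\kappa_i$, one has $U_i\simeq-3e^{-\kappa_iL}/(\kappa_iL)$ at large $L$. A level therefore weights equally all sheets reached through open channels, and the other sheets exponentially weakly.

Above $W_N$, the matrix $S=1-2i\sqrt\rho\,T\sqrt\rho$ is unitary and symmetric. The identity $(1-V\tilde G)(1-U)=(1-VG)[1-(1-2iT\rho)U]$ turns Eq. (8) into

$$\sum_\sigma D_\sigma\prod_{i\in\sigma}(-U_i)=D_\emptyset\det(1-SU).\tag{9}$$

Thus $D_\sigma/D_\emptyset$ is the principal minor $S_\sigma$, which is the Le Couteur-Newton relation [16].

## IV. Reconstructing the poles from the levels

### A. Rational potentials

By a *scattering branch* we mean a real-analytic solution $E(L)$ of Eq. (7) on $L>L_0$, other than a free level, that tends to $W_1$ with $|E(L)-W_1|$ bounded below by a power of $1/L$ at large $L$. This is the usual behavior of levels other than bound states. For a finite, nonzero scattering length, the lowest such level approaches $W_1$ as $L^{-3}$ and the excited ones as $L^{-2}$ [5].

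**Result 1.** *Let $V(E)$ be rational and not split into decoupled blocks. Let $P(E;z)$ be multi-affine in $z$ with coefficients rational in $E$. If $P(E;\tilde G)$ vanishes on any interval of one scattering branch, then $P=h(E)D$ with $h$ rational. This holds both for the momentum sum and for Eq. (5).*

To prove this, write

$$D=D^{(0)}+z_1D^{(1)},\qquad P=P^{(0)}+z_1P^{(1)}.$$

By analyticity in $L$, both vanish on the whole branch. So does

$$Q(E;z_2,\dots,z_N)=D^{(0)}P^{(1)}-P^{(0)}D^{(1)},$$

from which we clear the denominators in $E$.

Near $W_1$, the channels $i\ge2$ are closed. By Poisson summation, $\tilde G_i-G_i$ then decays faster than any power of $1/L$, uniformly in $E$. Hence the function $Q(E;G_2(E),\dots,G_N(E))$, which is holomorphic at $W_1$, decays along the branch faster than any power of $E-W_1$. It therefore vanishes identically. The $G_i$ obey no polynomial relation with rational coefficients (Appendix A), so $Q=0$ as a polynomial. Equivalently,

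$$D^{(1)}P=P^{(1)}D.$$

Next, $D$ is irreducible as a polynomial in $z$. The coefficients of $z_i$ and $z_iz_j$ are $-V_{ii}$ and $V_{ii}V_{jj}-V_{ij}^2$, so $D$ depends on every $z_i$. Two nonconstant factors would have to depend on complementary sets of variables. Comparing the coefficients of $z_iz_j$ would then give $V_{ij}=0$ between the two sets, contrary to our assumption.

Finally, $D$ cannot divide $D^{(1)}$, which is nonzero and free of $z_1$. It therefore divides $P$. Since $P$ is multi-affine, the quotient is independent of $z$. This proves Result 1.

**A finite linear system.** For any potential with $EV$ affine in $s$, including Eq. (1), the function $E^{|X|}V_X$ is a polynomial in $s$ of degree at most $|X|$. This leaves

$$\sum_{X\neq\emptyset}(|X|+1)=N2^{N-1}+2^N-1$$

unknown coefficients, namely 7, 19 and 47 for $N=2,3,4$. For two channels, each level gives

$$(a_1+a_2s)\frac{\tilde G_1}{E}+(a_3+a_4s)\frac{\tilde G_2}{E}-(a_5+a_6s+a_7s^2)\frac{\tilde G_1\tilde G_2}{s}=1.\tag{10}$$

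The poles on the RS $\sigma$ solve the same equation with $\tilde G$ replaced by $G^\sigma$.

The functions multiplying the unknowns are linearly independent on every interval of a scattering branch. Indeed, a relation among them is a polynomial $P=hD$ without constant term, so $h=0$. A new level therefore raises the rank of the system, until it is full, unless its $L$ lies in a discrete set fixed by the earlier choices. We call such volumes *generic*.

Hence 7, 19 or 47 exact levels at generic volumes determine $D$, and with it **every pole on every sheet**. No flavor symmetry and no knowledge of $C$ are used. Table I compares this with the fits of Ref. [8], whose input levels were also exact.

**Table I.** The six $\Phi\boldsymbol T$ sectors. The pole shifts are distances in the complex plane, computed from Table II of Ref. [8]. The linear solution has zero shift. The last column is used in Sec. IV B.

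| $(S,I)$ | $N$ | Parameters in [8] | Largest pole shift in [8] (MeV) | Levels for the linear solution | $\sum_lC_{1l}m_lC_{l2}$ |
|---|---|---|---|---|---|
| $(0,\frac12)$ | 2 | 4 | 31 | 7 | $-10m_1-4m_2$ |
| $(0,\frac32)$ | 3 | 5 | 92 | 19 | $\frac{3\sqrt5}2m_3$ |
| $(-1,0)$ | 2 | 4 | 85 | 7 | $\sqrt6(4m_1+3m_2)$ |
| $(-1,1)$ | 4 | 8 | 113 | 47 | $2m_1+4m_2$ |
| $(-2,\frac12)$ | 4 | 8 | 79 | 47 | $2m_1+2m_2$ |
| $(-3,0)$ | 2 | 4 | 0 | 7 | $0$ |

**Unknown regulator.** These counts assume that the regulator is known. With Eq. (5), this assumption can be dropped. For either regulator, $G_i-F(k_i)G_i^{\rm DR}$ has no cut and is bounded at infinity, so it is a rational function $u_i(E)$. A change of regulator is thus the substitution $z_i\to F(k_i)z_i+u_i$, which preserves the class of polynomials in Result 1.

One may therefore use the DR loop and solve the homogeneous system with polynomial coefficients of sufficiently high degree. Given enough generic levels, every nonzero solution is a rational multiple of the transformed $D$. After the common factor of its coefficients is removed, it gives all poles away from the singularities of $V$ and $F$.

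**Fewer levels.** Suppose the true potential lies in a family of rational potentials that depends polynomially on $p$ parameters. Then $p+1$ levels at generic volumes determine $D$. The argument is a dimension count of the kind used in Ref. [17].

Consider the complex parameter values that fit the levels chosen so far. In each irreducible component of this set that contains a wrong $D$, pick one such point. By Result 1, it fits a branch only at a discrete set of $L$. A new level that avoids these finitely many sets lowers the dimension of every such component. After $p+1$ steps, none is left.

An example is Eq. (1) with $C=\sum_Rc_RC_R$, where the $C_R$ are the orthogonal projectors on the SU(3) multiplets and the $c_R$ are free. This family has 2 to 4 parameters, against 4 to 8 in Ref. [8]. With the regulator known, 3 to 5 exact levels fix all of its poles.

### B. Flavor SU(3) symmetry of the $K$-matrix

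The parameterization of Refs. [7,8] is

$$-\frac{16\pi}{T}=K^{-1}+I(s),\qquad K=\sum_RK_R(s)\,C_R,\tag{11}$$

where $I$ is the subtracted Chew-Mandelstam function. We allow each $K_R$ to be any rational function, with arbitrarily many poles and polynomial terms. Let the levels come from Eq. (1) with the DR loop. Then $B=16\pi G-I$ is a constant diagonal matrix, and the $K$-matrix levels solve $\det[1+K(16\pi\tilde G-B)]=0$.

Suppose these levels agree with the true ones on an interval of a scattering branch. By Result 1 and Ref. [15], up to channel signs,

$$K^{-1}=B-16\pi V^{-1}.$$

The matrices $K(s)$ and $K(s')$ commute. Letting $s'\to\infty$, where $V^{-1}\to0$, gives $[B,V^{-1}(s)]=0$. It follows that $[V(s),V(s')]=0$ for all $s$ and $s'$. By Eq. (1), this means

$$[A,\{A,\delta\}]=[A^2,\delta]=0.\tag{12}$$

Since $\delta_1\ne\delta_2$, Eq. (12) requires $\sum_lC_{1l}m_lC_{l2}=0$. The last column of Table I shows that this fails in every sector except $(-3,0)$.

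In the other five sectors, then, no SU(3)-symmetric rational $K$-matrix reproduces even one scattering branch exactly, for any subtraction constants. The obstruction is that the physical masses break the symmetry inside $V$. Good approximate fits are not excluded.

### C. Arbitrary amplitudes

We now drop all assumptions on the energy dependence and take Eq. (5) as exact. Fix $E>W_N$ such that

$$\sum_{i\in\sigma}k_i\neq\sum_{i\in\sigma'}k_i\quad\text{for all }\sigma\ne\sigma'\text{ with }|\sigma|=|\sigma'|.\tag{13}$$

This excludes only finitely many energies. Each difference is an algebraic function of $E$, and it is nonzero because every $k_i$ has its own branch point.

By Eq. (9), the volumes in which $E$ is a level are the zeros of $\det(1-SU(L))$. We count them with multiplicity.

**Result 2.** *For every $L_0$ there is a finite $L_{\max}$, depending only on $L_0$ and the $k_i$, with the following property. Let $S$ be any unitary matrix. If $\sum_\sigma b_\sigma\prod_{i\in\sigma}(-U_i(L))$ vanishes at all these zeros in $(L_0,L_{\max})$, then $b_\sigma=b_\emptyset S_\sigma$ for all $\sigma$.*

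The proof is in Appendix B. It ends by separating exponentials, an idea familiar from the inverse spectral problem for quantum graphs [18].

The linear conditions thus have rank $2^N-1$, so that many of them determine all principal minors of $S$. For symmetric $S$, these fix $S$ up to channel signs. The sign ambiguity of Ref. [13] is therefore the only ambiguity, for any number of channels. Periodic boxes at rest suffice, and $L_0$ may be chosen as large as desired.

### D. Levels with errors

Let $\Omega$ be a bounded, simply connected domain in ${\rm Re}\,E>0$, symmetric about the real axis. Let $x(E)$ map it conformally onto the unit disk, with $x$ real on the real axis. Our only assumption on the dynamics is that $V$ is holomorphic in $\Omega$, with operator norm at most $v$. For Eq. (1), such a bound can be read off in any domain that stays away from $E=0$.

For $X\ne\emptyset$, define

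$$a_X=(-1/v)^{|X|}V_X=\sum_{l\ge0}a_{Xl}\,x^l.$$

Since $|a_X|\le1$, we have $\|a\|^2\equiv\sum_{X,l}|a_{Xl}|^2\le\nu$, where $\nu=2^N-1$.

Let the measured levels $E_n$, in volumes $L_n$, have errors at most $\epsilon$, with the error intervals inside $\Omega$. They need not share an energy. Put $x_n=x(E_n)$, $\tan\varphi_{ni}=v\tilde G_i(E_n,L_n)$ and $c_n=\prod_i\cos\varphi_{ni}$. Multiplying the left side of Eq. (7) by $c_n$ gives the residual

$$r_n(a)=c_n+\sum_{X\neq\emptyset}w_{nX}\,a_X(E_n),\qquad w_{nX}=\prod_{i\in X}\sin\varphi_{ni}\prod_{i\notin X}\cos\varphi_{ni}.\tag{14}$$

The residual is smooth across the free levels and vanishes at the true energy. The vector $(c_n,w_{nX})$ has unit length, and the Schwarz-Pick lemma gives $|a_X'|\le|x'|/(1-x^2)$. Therefore

$$|r_n|\le2^{N/2}\epsilon\max_{|E-E_n|\le\epsilon}\Big[\Big(\sum_i(\partial_E\varphi_{ni})^2\Big)^{1/2}+\frac{|x'|}{1-x^2}\Big].\tag{15}$$

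Let $\eta^2$ be the sum of the squares of these bounds, and set $\tau=\eta^2/\nu$. For $E\in\Omega$ on the RS $\sigma$, put $g_i=vG_i^\sigma(E)$ and define

$$\begin{aligned}\Gamma_{nm}&=\frac{\prod_i\cos(\varphi_{ni}-\varphi_{mi})-c_nc_m}{1-x_nx_m}+\tau\delta_{nm},\\ \gamma_n&=\frac{\prod_i(\cos\varphi_{ni}+g_i\sin\varphi_{ni})-c_n}{1-x_nx},\\ \gamma_*&=\frac{\prod_i(1+|g_i|^2)-1}{1-|x|^2}.\end{aligned}\tag{16}$$

From these we form an estimate of $D_\sigma$ and an error radius,

$$\hat D_\sigma=1-\gamma^T\Gamma^{-1}c,\qquad R_\sigma^2=(2\nu-c^T\Gamma^{-1}c)(\gamma_*-\gamma^\dagger\Gamma^{-1}\gamma).\tag{17}$$

**Result 3.** *On every sheet, wherever $G^\sigma$ is regular in $\Omega$,*

$$|D_\sigma(E)-\hat D_\sigma(E)|\le R_\sigma(E).\tag{18}$$

*Hence $T$ has no pole where $|\hat D_\sigma|>R_\sigma$. If this inequality holds on the boundary of a closed disk in $\Omega$ on which $G^\sigma$ is holomorphic, then $D_\sigma$ and $\hat D_\sigma$ have equally many zeros in the disk.*

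The proof uses the hypercircle argument [19], which also underlies dispersive bounds on form factors [20]. It applies here because Eq. (14) is linear in $a$.

Consider the vector $\psi=(a,e)$ with $e_n=-r_n/\sqrt\tau$. It satisfies

$$\|\psi\|^2=\|a\|^2+\sum_n|e_n|^2\le2\nu,\qquad \sum_{X\ne\emptyset}w_{nX}a_X(E_n)+\sqrt\tau\,e_n=-c_n.$$

Evaluation at $x$ is represented by the kernel $1/(1-\bar xx')$. Summing over $X$ shows that $\Gamma$ is the Gram matrix of these linear constraints. Their smallest solution $\hat\psi$ has $\|\hat\psi\|^2=c^T\Gamma^{-1}c$. The difference $\psi-\hat\psi$ is orthogonal to all constraint vectors, so its squared norm is at most $2\nu-c^T\Gamma^{-1}c$.

The linear functional $D_\sigma-1=\sum_{X\ne\emptyset}a_X(E)\prod_{i\in X}g_i$ takes the value $-\gamma^T\Gamma^{-1}c$ at $\hat\psi$. On the orthogonal complement of the constraint vectors, its squared norm is $\gamma_*-\gamma^\dagger\Gamma^{-1}\gamma$. The Cauchy-Schwarz inequality gives Eq. (18), and Rouché's theorem gives the count of zeros.

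In particular, two disjoint disks on one sheet that pass this test, each containing one zero of $\hat D_\sigma$, establish a two-pole structure under the stated assumptions.

**Convergence.** Let $J\subset\Omega$ be a closed interval above $W_N$ on which Eq. (13) holds and no level with $L>L_0$ is degenerate. For two channels, degeneracy is impossible wherever $V_{12}\ne0$, since it would force $S$ to be diagonal.

Appendix C shows that there are finitely many arcs of levels over $J$, in a fixed bounded range of $L$, with the following property. If they are sampled by $n_{\rm lev}$ levels with energy gaps at most $d$, then

$$R_\sigma(E)\le{\rm const}\times\big(\sqrt{n_{\rm lev}}\,\epsilon+e^{-c/\sqrt d}\big)^{\alpha(E)},\qquad c>0.\tag{19}$$

Here $\alpha(E)>0$ is the harmonic measure of $J$ in $\Omega'\setminus J$, where $\Omega'=\{|x|<x_0\}$, with $x_0<1$, contains $J$ and $E$.

With $O(\log^2(1/\epsilon))$ levels, every simple zero $E_*\in\Omega'$ of $D_\sigma$ away from the singularities of $G^\sigma$ is therefore enclosed within a radius $O(\epsilon^{\alpha'})$, for any $\alpha'<\alpha(E_*)$. The exponent is **the same on all $2^N$ sheets**. It is set by the position of the pole relative to the measured window and to $\Omega'$, and the distance from the lowest threshold does not enter.

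## V. Summary

The coupled-channel quantization condition is linear in the principal minors of the potential, and the same minors determine the poles on all Riemann sheets. For the $\Phi\boldsymbol T$ test of Ref. [8], a linear system of size 7, 19 or 47 therefore returns all poles exactly, including those missed by the SU(3)-constrained $K$-matrix. For general amplitudes, the spectrum fixes the $S$-matrix up to channel signs, and Eq. (18) gives pole enclosures that converge at the rate of Eq. (19).

These results have limits:

- Results 1 and 2 concern exact levels. A reconstruction from near-threshold levels alone should be expected to amplify errors strongly.
- Result 3 requires a domain and a bound for $V$ as input, and $V$ must have no poles in that domain.
- The radius $R_\sigma$ is explicit, but $L_{\max}$ and the constants in Eq. (19) are not.
- We have performed no numerical test, and we do not claim that present lattice errors already give tight enclosures.
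- Higher partial waves and the decuplet widths are not included.

## Appendix A: Independence of the loop functions

Start in the upper half of the $E$ plane and consider two closed paths.

The first encircles the threshold $W_j$. It sends $G_j\to G_j+2i\rho_j$ and $\rho_j\to-\rho_j$. It leaves the other $G_i$ unchanged, because their continuations from above are regular at $W_j$.

The second encircles the pseudothreshold $m_j-M_j$. This point lies below $W_1$, so all $G_i$ are regular there, while $\rho_j\to-\rho_j$.

Alternating the two paths produces $G_j+2in\rho_j$ for every $n\ge1$, with the other $G_i$ fixed. Now suppose a polynomial in $z$ with rational coefficients vanishes at $z=G(E)$. By continuation, it vanishes at infinitely many values of $z_j$. The coefficient of each power of $z_j$ is then itself a relation among the remaining $G_i$. By induction on the number of variables, the polynomial is zero.

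## Appendix B: Proof of Result 2

Put $f(L)=\det(1-SU)$ and $g(L)=\sum_\sigma b_\sigma\prod_{i\in\sigma}(-U_i)$. After subtracting $b_\emptyset f$ from $g$, we may assume $b_\emptyset=0$, and we must show that all $b_\sigma$ vanish. Enlarge $L_0$ so that all $k_iL_0\ge2\pi$. In this appendix and the next, $C$ and $c$ denote positive constants.

Suppose first that $g$ vanishes at all real zeros $L>L_0$ of $f$, with multiplicity.

**Bounds on $U$.** Let ${\rm Re}\,q\ge1$ and $y={\rm Im}\,q>0$. In the first line of Eq. (6), every term of the sum has a positive imaginary part, because

$$\frac{2q}{\boldsymbol n^2-q^2}=\frac1{|\boldsymbol n|-q}-\frac1{|\boldsymbol n|+q}.$$

Using $|{\rm Im}\,q^{-3}|\le3y/|q|^4$, we obtain

$${\rm Im}\,\zeta\ge\frac{(c_0-3)\,y}{2\pi^2|q|^2}.$$

The terms with $|\boldsymbol n|\le2|q|$ have modulus at most $1/(\boldsymbol n^2y)$, and the others at most $4|q|/(3|\boldsymbol n|^4)$. Hence $|\zeta+i|\le C|q|/y$, and

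$$1-|U|^2=\frac{4\,{\rm Im}\,\zeta}{|\zeta+i|^2}\ge\frac{c\,y^3}{|q|^4}.\tag{B1}$$

For $y<0$, the same bound holds for $1/U$, with $|y|$ in place of $y$. On the real axis, $U$ is holomorphic and has modulus one.

**The quotient $h=g/f$.** In the upper half-plane, $|f|\ge(1-\max_i|U_i|)^N$ and $g$ is bounded. In the lower half-plane, the same estimates apply with $1/U_i$ after dividing both $f$ and $g$ by $\prod_iU_i$. On the real axis, the zeros of $f$ cancel by assumption. Thus $h$ is holomorphic for ${\rm Re}\,L>L_0$, with

$$|h|\le C\,|L|^{4N}/|{\rm Im}\,L|^{3N}.$$

The function $\log|h|$ is subharmonic, and $\log|{\rm Im}\,L|$ is locally integrable. Averaging over disks of fixed radius therefore gives $|h|\le C|L|^{4N}$ on a half-plane ${\rm Re}\,L\ge L_1>L_0$.

**Vanishing of $h$.** On the line $L=L_1+it$ with $t\to+\infty$, the second line of Eq. (6) gives

$$U_i=\frac{3e^{ik_iL}}{ik_iL}\,[1+o(1)].\tag{B2}$$

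Hence $f\to1$ and $|h|\le Ce^{-t\min_ik_i}$. A nonzero bounded holomorphic function $H$ on a half-plane satisfies [21]

$$\int\frac{\log|H(L_1+it)|}{1+t^2}\,dt>-\infty.$$

The function $H=h/L^{4N}$ violates this inequality, so $g\equiv0$.

By Eq. (B2), the monomial labeled by $\sigma$ has size $t^{-|\sigma|}\exp(-t\sum_{i\in\sigma}k_i)$, up to a nonzero constant. By Eq. (13), these rates are all different. The slowest term with $b_\sigma\neq0$ could not be canceled, so all $b_\sigma$ vanish.

**A finite range suffices.** Suppose no $L_{\max}$ existed. Then there would be unitary matrices $S_j$ and functions $g_j$, with $b_\emptyset=0$ and unit coefficient vectors, such that $g_j$ vanishes at all zeros of $f_j$ in intervals that exhaust $(L_0,\infty)$. By compactness, a subsequence converges to a unitary $S$ and a unit coefficient vector, with limit functions $f$ and $g$.

Take a small disk around a real zero of $f$. By Eq. (B1), the zeros of $f_j$ in this disk are real, so $g_j/f_j$ is holomorphic there for large $j$. These quotients converge uniformly on the boundary circle, so $g/f$ is holomorphic in the disk too. Thus $g$ vanishes at all zeros $L>L_0$ of $f$, with multiplicity. Its coefficients then vanish by the preceding argument, which is a contradiction.

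## Appendix C: Proof of the convergence rate

**Choice of levels.** In each channel, $(\cos\varphi_i,\sin\varphi_i)$ is proportional to $\big(1-U_i,\ v(G_i-U_iG_i^{(-)})\big)$. This is an invertible linear transform of $(1,U_i)$, since $\rho_i\ne0$. At each energy in $J$, Result 2 therefore provides $\nu$ volumes $L_j$ for which the matrix $w_X(E,L_j)$, $X\ne\emptyset$, is invertible.

By Eq. (B1), the phase of each $U_i$ has a positive derivative in $L$, and so does each eigenphase of $SU$. A nondegenerate level is thus a simple zero of $f$. It extends to an analytic arc $L_j(E)$, and the matrix stays invertible nearby. We cover $J$ by finitely many closed intervals on which this holds.

**Bound on the real axis.** Take any $(a,e)$ that obeys the constraints of Sec. IV D and has squared norm at most $2\nu$. Let $\phi_j(E)$ be its residual, Eq. (14), along the $j$th arc. This function is holomorphic and uniformly bounded in a fixed complex neighborhood of the interval. At the true energies of the sampled levels,

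$$|\phi_j|\le\sqrt2\,\eta+C\epsilon\le C\sqrt{n_{\rm lev}}\,\epsilon.$$

By Bernstein's theorem [22], $\phi_j$ differs from a polynomial $p$ of degree $m$ by at most $Ce^{-cm}$. On an interval of length $\ell$, Markov's inequality [22] states that $\max|p'|\le2m^2\max|p|/\ell$. For $m=\lfloor\sqrt{\ell/(4d)}\rfloor$, it follows that $\max|p|$ is at most twice the maximum over the sampled energies. Hence

$$|\phi_j|\le C\beta,\qquad\beta=\sqrt{n_{\rm lev}}\,\epsilon+e^{-c/\sqrt d}.$$

The residual of the true minors $a^{\rm true}$ vanishes on the arcs. Inverting the matrix $w$ gives $|a_X-a_X^{\rm true}|\le C\beta$ on $J$.

**Continuation.** The differences $a_X-a_X^{\rm true}$ are uniformly bounded on $\Omega'$. The two-constants theorem [23] then bounds them by $C\beta^{\alpha(E)}$.

This estimate applies both to $\hat\psi$ and to the vector that saturates the Cauchy-Schwarz inequality in Sec. IV D. Their values of $D_\sigma(E)$ differ by exactly $R_\sigma(E)$ in modulus, which proves Eq. (19).

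Choosing $d$ of order $1/\log^2(1/\epsilon)$ gives $\beta=O(\epsilon\log(1/\epsilon))$. On a small circle of radius $r$ around a simple zero, $|D_\sigma|\ge cr$. The test of Result 3 therefore succeeds once $cr>2R_\sigma$ on that circle, which gives the stated radius.
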